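\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}

\title{Optimal Equilibria at Every Threshold for Selfish Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In selfish bin packing, the items in a bin share its cost, and an item changes its bin whenever it can pay less elsewhere. Wang and Zhang designed a family of cost-sharing rules with a threshold $\Lambda\in(0,1]$. They showed that $\Lambda=3/4$ gives a \emph{price of anarchy} ($PoA$) of $4/3$ and a \emph{price of stability} ($PoS$) of one, and they left open whether a Nash equilibrium exists for $\Lambda>3/4$. We settle this question for the whole range. Any packing of $n$ items can be converted, in $O(n^4)$ time and with no additional bin, into a packing that is a Nash equilibrium for all thresholds at once. Hence $PoS=1$ for every $\Lambda$, and an equilibrium with $OPT+O(\log^2 OPT)$ bins can be computed in polynomial time. The previous algorithmic guarantee for these rules was an asymptotic ratio of $11/9$, and only for $\Lambda\le 2/3$. We also remove the assumption on empty bins from the known lower bound of $4/3$. Every rule that depends only on the contents of a bin and always admits an equilibrium has $PoA\ge 4/3$, even with negative payments and without budget balance.
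\end{abstract}

\section{Introduction}
In bin packing, items with sizes in $(0,1]$ are to be placed in as few unit-capacity bins as possible. The problem is NP-hard, but it can be approximated very well. Let $OPT$ be the minimum number of bins. The greedy algorithm $BFD$ (Best Fit Decreasing) uses at most $\frac{11}{9}OPT+O(1)$ bins \cite{J74}. The polynomial time algorithm of Karmarkar and Karp \cite{KK82} uses $OPT+O(\log^2 OPT)$ bins, and the randomized algorithm of Hoberg and Rothvoss \cite{H17} uses $OPT+O(\log OPT)$ bins in expected polynomial time.

A good packing may not survive when the items belong to independent agents. In selfish bin packing, a cost-sharing rule divides the unit cost of each bin among its items, and an item may move to any bin that has room for it. A packing in which no such move is profitable is a Nash equilibrium (NE). Write $|\pi|$ for the number of bins used by a packing $\pi$, and $NE(G)$ for the set of equilibria of an instance $G$. A rule is judged by its price of anarchy \cite{K99} and its price of stability \cite{A08},
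\[
PoA=\lim_{K\to\infty}\ \sup_{G:\,OPT(G)\ge K}\ \max_{\pi\in NE(G)}\frac{|\pi|}{OPT(G)},\qquad
PoS=\lim_{K\to\infty}\ \sup_{G:\,OPT(G)\ge K}\ \min_{\pi\in NE(G)}\frac{|\pi|}{OPT(G)}.
\]
One would like both to be small, and one would like good equilibria to be as easy to find as good packings.

\subsection{Related Work}
Bil\`o \cite{B06} introduced the game with shares proportional to sizes. Under this rule the $PoA$ lies between $1.6416$ and $1.6428$ \cite{E11,Y08}. Under equal sharing it is close to $1.7$ \cite{M13,D20}. Specially designed rules lowered it to $3/2$ (Nong et al.\ \cite{N18}), to at most $22/15$ (Zhang and Zhang \cite{Z20}), and to at most $16/11$ (D\'osa, Kellerer and Tuza \cite{DKT19}). The last paper also gives a lower bound of $4/3$, which applies to all rules under which no item ever prefers an empty bin.

The work closest to ours is that of Wang and Zhang \cite{WZ22}, who introduced the local-size-based (LSB) rules with a threshold $\Lambda\in(0,1]$. For $\Lambda=\frac34$ they proved that $PoA=\frac43$ and that some optimal packing is an NE. Their existence proof selects an extremal optimal packing and does not give an efficient algorithm. For $\Lambda=\frac23$ they showed that $BFD$ outputs a strong equilibrium, but that rule has $PoA\ge\frac32$. They posed the existence of an NE and the value of the $PoS$ for $\Lambda>\frac34$ as an open question. They also mentioned negative payments as a possible way to get below $\frac43$.

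Turning a given solution into an equilibrium that is no worse is known as Nashification \cite{F03}. It can be done in polynomial time under equal sharing \cite{M13} and under the rule of Nong et al.\ \cite{N18}, by short sequences of selfish moves. To our knowledge, no polynomial time algorithm was known for finding any NE under an LSB rule with $\Lambda>\frac23$.

\subsection{Our Contributions}
Our main result (Theorem \ref{th:main}) is a polynomial time Nashification that works for all LSB rules simultaneously. Applied to an optimal packing, it shows that $PoS=1$ for every $\Lambda\in(0,1]$, which answers the question of Wang and Zhang. Applied to the output of an approximation algorithm, it gives an NE with the same guarantee. Together with the upper bound of \cite{WZ22}, every rule with $\Lambda\ge\frac34$ therefore has $PoA=\frac43$, $PoS=1$, and asymptotically optimal equilibria that are computable in polynomial time.

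We then show that the constant $\frac43$ cannot be lowered by changing the payments (Theorem \ref{th:lower}). The lower bound holds for every rule that always has an NE and whose shares depend only on the contents of a bin. The shares may be arbitrary real numbers. On the other hand, a rule that may both inspect the whole instance and use negative payments can reach $PoA=1$.

Finally, both theorems carry over to the scheduling game of \cite{WZ22}. The main result does not extend to strong equilibria: for each $\Lambda>\frac23$ there is an instance with five items that has none.

\medskip
\noindent\textbf{Organization of the Paper.} Section \ref{se:model} recalls the model and the LSB rules. The main result is proved in Section \ref{se:main}, and the lower bound in Section \ref{se:lower}. Section \ref{se:ext} treats scheduling and strong equilibria, and Section \ref{se:con} concludes.

\section{Game Model and the LSB Cost-Sharing Scheme}\label{se:model}
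\subsection{Definitions}
The items are $1,\ldots,n$, with sizes $1\ge s_1\ge\cdots\ge s_n>0$. Item $i$ is \emph{bigger} than item $j$ if $i<j$. We identify a bin with its set of items. A bin $B$ has \emph{load} $s(B)=\sum_{i\in B}s_i$ and \emph{gap} $1-s(B)$, and it is \emph{valid} if $s(B)\le1$. An item $i\notin B$ \emph{fits} into $B$ if $s(B)+s_i\le 1$. The biggest item of a nonempty bin is its \emph{bottom item}. For any item $i$, in $B$ or not, the \emph{level} of $i$ in $B$ is
\[
l_i(B):=\sum_{j\in B,\ j<i}s_j .
\]

A packing is a partition of the items into valid bins. It is an NE if no item can lower its cost-share by moving alone into a bin where it fits, possibly an empty one. It is a \emph{strong NE} if no nonempty set of items can move together so that each of them pays less. A rule is \emph{stable} if every instance has an NE, and \emph{budget-balanced} if the shares in every bin sum to one. It is \emph{local} if, within a given instance, the shares in a bin do not depend on how the other items are packed. Running times count arithmetic operations and comparisons on sums of item sizes.

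\subsection{The LSB rules}
An LSB rule \cite{WZ22} is given by $\Lambda\in(0,1]$ and a nonnegative function $f$ on $[0,1]$ that is strictly decreasing on $[0,\Lambda)$, vanishes on $[\Lambda,1]$, and has integral one. Put $F(x)=\int_0^x f$, a concave and non-decreasing function. Item $i\in B$ pays
\[
c_i(B)=\begin{cases}F(s_i)+1-F(s(B)),&\text{if $i$ is the bottom item of $B$;}\\
F(l_i(B)+s_i)-F(l_i(B)),&\text{otherwise.}\end{cases}
\]
These rules are local and budget-balanced. We use the following result to bound the $PoA$ from above.

\begin{proposition}[{\cite[Proposition 2 and Theorem 3]{WZ22}}]\label{pr:WZ}
Under an LSB rule with $\Lambda\ge\frac34$, an NE with $m$ bins satisfies $OPT\ge\frac34(m-1)$.
\end{proposition}

Call a packing a \emph{universal NE} if it is an NE under every LSB rule. The next criterion is implicit in \cite{WZ22}.

\begin{observation}\label{ob:crit}
A packing is a universal NE if the following hold whenever an item $i$ of a bin $A$ fits into another nonempty bin $B$:
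\begin{itemize}
\item[\rm(E1)] $l_i(B)\le l_i(A)$;
\item[\rm(E2)] if $i$ is the bottom item of $A$, then $s(B)\le s(A)-s_i$.
\end{itemize}
\end{observation}
\begin{proof}
Both conditions also hold when $B$ is empty. Suppose $i$ is not the bottom item of $A$. After moving it pays at least $F(l_i(B)+s_i)-F(l_i(B))$, which is at least $c_i(A)$ by (E1) and concavity. If $i$ is the bottom item of $A$, then $l_i(B)=0$ by (E1). After moving it pays $F(s_i)+1-F(s(B)+s_i)$, which is at least $c_i(A)$ by (E2).
\end{proof}

\section{Optimal Equilibria under Every LSB Rule}\label{se:main}
This section proves the main result.

\begin{theorem}\label{th:main}
Given any packing with $m$ bins, one can compute in $O(n^4)$ time a universal NE with at most $m$ bins.
\end{theorem}

The proof has two ingredients. The first makes use of a \emph{failure} of Best Fit. If the items can be packed into certain bins, but Best Fit gets stuck in them, then we can find a packing in which the big items have no room to move and the small items sit where Best Fit puts them. The second is a sequence of partial packings in which the last bin grows but never attracts an item from the other bins. We obtain an equilibrium at a point of this sequence where Best Fit changes from failure to success.

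\subsection{Tight packings}
Fix $m\le n$ labeled bins. For $t\ge1$, a \emph{$t$-packing} is a valid assignment of the items $1,\ldots,t$ to these bins, some of which may stay empty. It is \emph{complete} if $t=n$. We write $\pi|_t$ for the restriction of $\pi$ to the first $t$ items. Let $\Q$ be a subset of the bins. A \emph{$\Q$-extension} of a $t$-packing $\sigma$ is a $u$-packing $\tau$, with $u\ge t$ and $\tau|_t=\sigma$, that has the items $t+1,\ldots,u$ in bins of $\Q$.

Best Fit on $\Q$, started from $\sigma$, puts each of $t+1,\ldots,n$ in turn into the fullest bin of $\Q$ where it fits, breaking ties by label. If it places all the items, we call $\sigma$ \emph{$\Q$-good} and denote the result by $BF_\Q(\sigma)$. Otherwise $\sigma$ is \emph{$\Q$-bad}. Every complete packing is $\Q$-good.

\begin{definition}
A complete $\Q$-extension $\pi$ of a $t$-packing $\sigma$ is a \emph{$\Q$-tight extension} of $\sigma$ if there is an item $x\ge t$ such that $\pi=BF_\Q(\pi|_x)$ and every bin of $\Q$ has gap less than $s_x$ in $\pi$.
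\end{definition}

\begin{observation}\label{ob:tight}
In a $\Q$-tight extension of a $t$-packing, suppose that an item $i$ of a bin $A$ fits into another bin $B\in\Q$. Then $i>t$ and $l_i(B)\le l_i(A)$.
\end{observation}
\begin{proof}
The gap of $B$ is less than $s_x$, so $i>x\ge t$. Thus $i$ was placed by Best Fit. At that moment $A$ and $B$ had loads $l_i(A)$ and $l_i(B)$, both had room for $i$, and $A$ was chosen.
\end{proof}

A single large gap is enough to redirect an item without disturbing any bigger item.

\begin{lemma}\label{le:exchange}
Let $\pi$ be a complete $\Q$-extension of an $(x-1)$-packing $\sigma$, and suppose that some bin $C\in\Q$ has gap at least $s_x$ in $\pi$. Let $B\in\Q$ be a bin into which $x$ fits in $\sigma$. Then one can find in $O(n)$ time a complete $\Q$-extension of $\sigma$ that has $x$ in $B$.
\end{lemma}
\begin{proof}
Let $A\in\Q$ be the bin of $x$ in $\pi$. We may assume $A\ne B$. Move $x$ to $B$. If $B$ is still valid, we are done. Otherwise $B\neq C$, and we remove items smaller than $x$ from $B$, one at a time, until $B$ is valid. This eventually happens because $x$ fits into $B$ in $\sigma$.

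Let $z$ be the last item removed and $E$ the set of the other removed items. The bin $B$ was still overfull after gaining $x$ and losing $E$, so $s(E)<s_x$. Put $E$ into $A$, which leaves $A$ lighter than it was in $\pi$. The gap of $C$ is still at least $s_x\ge s_z$, even if $C=A$. Put $z$ into $C$.
\end{proof}

\begin{lemma}\label{le:steer}
Let $\sigma$ be a $t$-packing. Given a complete $\Q$-extension $\pi$ of $\sigma$ and a $\Q$-bad $\Q$-extension $\tau$ of $\sigma$ (possibly $\tau=\sigma$), one can find a $\Q$-tight extension of $\sigma$ in $O(n^3)$ time.
\end{lemma}
\begin{proof}
We process $x=t+1,\ldots,n$ and update $\pi$ and $\tau$. Before $x$ is processed, the following invariant holds: $\pi$ is a complete $\Q$-extension of $\sigma$, and $\tau$ is a $\Q$-bad $\Q$-extension of $\pi|_{x-1}$.

If $\tau=\pi|_{x-1}$, then $x$ fits into some bin of $\Q$ in $\tau$, namely its bin in $\pi$. In this case extend $\tau$ by one step of Best Fit, which keeps it $\Q$-bad. So we may assume that $\tau$ has $x$ in some bin $B\in\Q$. There are three cases.
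\begin{enumerate}
\item If $\pi|_x$ is $\Q$-bad, replace $\tau$ by $\pi|_x$.
\item If $\pi|_x$ is $\Q$-good and all bins of $\Q$ have gap less than $s_x$ in $BF_\Q(\pi|_x)$, return this packing. It is a $\Q$-tight extension of $\sigma$.
\item Otherwise apply Lemma \ref{le:exchange} to $BF_\Q(\pi|_x)$ and $B$. This gives a complete $\Q$-extension of $\tau|_x$, which replaces $\pi$.
\end{enumerate}
Cases 1 and 3 establish the invariant for $x+1$. The invariant cannot hold for $n+1$, because a complete packing is not $\Q$-bad. Hence case 2 occurs at some point. Each item is processed in $O(n^2)$ time.
\end{proof}

\subsection{Building the last bin}
Let $\pi$ be a packing with $m\ge2$ nonempty bins. Denote by $\rho(\pi)$ the largest index of a bottom item, and put $r=\rho(\pi)-1\ge1$. Call the bin of item $r+1$ the \emph{last bin} $L$. Call the other bins $B_1,\ldots,B_{m-1}$ the \emph{main bins}, and let $\M$ be the set of them.

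In $\sigma_r:=\pi|_r$ the last bin is empty and every main bin is nonempty. The contents of $B_k$ in $\sigma_r$ form its \emph{base}. The total size $a_k$ of this base satisfies
\begin{equation}\label{eq:base}
a_k\ge s_r\ge s_i\qquad\text{for all } i>r.
\end{equation}
In any extension of $\sigma_r$, the remaining items of $B_k$ form its \emph{tail} $T_k$. We regard the contents of $L$ as a tail as well.

We construct extensions $\sigma_{r+1},\sigma_{r+2},\ldots$ of $\sigma_r$, where $\sigma_t$ is a $t$-packing. They need not extend one another. Let $\lambda_t$ be the load of $L$ in $\sigma_t$, and let $\mu_t$ be the least load of a main bin in $\sigma_t$.

\paragraph{Procedure \textsc{Rotate}.} For $t=r+1,\ldots,n$, obtain $\sigma_t$ from $\sigma_{t-1}$ as follows.
\begin{itemize}
\item[(a)] If $\lambda_{t-1}+s_t\le\mu_{t-1}$, put $t$ into $L$. Then, as long as some $k$ satisfies
\[
s(T_k)<s(L)\le 1-a_k,
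\]
swap $T_k$ with the contents of $L$.
\item[(b)] Otherwise, if $\mu_{t-1}+s_t\le1$, put $t$ into a lightest main bin.
\item[(c)] Otherwise, abort.
\end{itemize}
When a base is a single item, a swap amounts to a profitable move of that item into $L$. That such a move makes the last bin lighter is also used in \cite{WZ22}. Here the swaps keep the tails balanced, much as in Graham's longest-processing-time rule \cite{G69}, and this balance gives part (iii) below.

\begin{lemma}\label{le:rotate}
\textsc{Rotate} runs in $O(n^3)$ time. Every $\sigma_t$ that it constructs, including $\sigma_r$, is valid and has the following properties.
\begin{itemize}
\item[\rm(i)] $\lambda_t\le\mu_t$, and if $t>r$, then no bin is lighter in $\sigma_t$ than in $\sigma_{t-1}$.
\item[\rm(ii)] If $\lambda_t\le1-a_k$, then $s(T_k)\ge\lambda_t$.
\item[\rm(iii)] Every item $i$ of a main bin $B_k$ satisfies $l_i(L)\le l_i(B_k)$.
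\end{itemize}
\end{lemma}
\begin{proof}
We prove validity, (i) and (ii) by induction on $t$. They hold for $t=r$ since $\lambda_r=0$, and a step of type (b) clearly preserves them.

Consider a step of type (a). After receiving $t$, the last bin has load at most $\mu_{t-1}\le1$. Each swap keeps the bins valid, makes one main bin heavier, and makes $L$ strictly lighter. As the swaps only permute the $m$ tails, there are at most $m-1$ of them, which gives the running time. Moreover $\lambda_t\le\mu_{t-1}\le\mu_t$, and (ii) is the condition under which swapping stops. To finish (i), we show that
\begin{equation}\label{eq:mono}
s(L)\ge\lambda_{t-1}\quad\text{throughout step } t.
\end{equation}
This is true before the first swap. If it is true before a swap with $T_k$, then $\lambda_{t-1}\le s(L)\le 1-a_k$. By (ii) for $\sigma_{t-1}$, the tail of $B_k$ had size at least $\lambda_{t-1}$ when the step began, and $B_k$ has not become lighter since. So \eqref{eq:mono} is true after the swap. In particular, both $\lambda_t$ and $\mu_t$ are non-decreasing in $t$.

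We turn to (iii). Call an item $i>r$ an (a)-item or a (b)-item according to the type of step $i$. Tails move as a whole and only gain smaller items. Hence the items bigger than an (a)-item $i$ in its tail always have total size $\lambda_{i-1}$.

Now suppose that a (b)-item $i$ is put into $B_k$. By \eqref{eq:base}, in $\sigma_{i-1}$ we have
\[
s(T_k)=\mu_{i-1}-a_k<\lambda_{i-1}+s_i-a_k\le\lambda_{i-1}.
\]
So $\lambda_{i-1}>1-a_k$ by (ii). By (i) and \eqref{eq:mono}, the load of $L$ exceeds $1-a_k$ from then on, and $B_k$ takes part in no further swap. Consequently a (b)-item $i$ keeps the level $\mu_{i-1}$, and $L$ only ever contains (a)-items.

Finally, let $i\in B_k$ in $\sigma_t$. If $L$ has no item bigger than $i$, then $l_i(L)=0$ and (iii) holds. Otherwise let $w$ be the largest index in $L$ with $w<i$. Then $r<w<i$ and $w$ is an (a)-item, so $l_i(L)=\lambda_{w-1}+s_w$. If $i$ is an (a)-item, then \eqref{eq:base} gives
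\[
l_i(B_k)=a_k+\lambda_{i-1}\ge s_w+\lambda_{w-1}.
\]
If $i$ is a (b)-item, then the condition of (a) at step $w$ gives
\[
l_i(B_k)=\mu_{i-1}\ge\mu_{w-1}\ge\lambda_{w-1}+s_w.\qedhere
\]
\end{proof}

\subsection{Existence of equilibria and $PoS=1$}
We keep the notation of the previous subsection and treat the two outcomes of \textsc{Rotate} in turn.

\begin{claim}\label{cl:abort}
If \textsc{Rotate} aborts, then a universal NE with at most $m$ bins can be found in $O(n^3)$ time.
\end{claim}
\begin{proof}
Let $\Q$ consist of all $m$ bins. If the procedure aborts at item $t$, then
\[
\lambda_{t-1}+s_t>\mu_{t-1}>1-s_t .
\]
Thus $t$ fits into no main bin of $\sigma_{t-1}$. If it does not fit into $L$ either, put $\tau=\sigma_{t-1}$, which is $\Q$-bad. Otherwise obtain $\tau$ from $\sigma_{t-1}$ by adding $t$ to $L$. All gaps of $\tau$ are then less than $s_t$.

If $\tau$ is $\Q$-good, we are in the second situation, and $BF_\Q(\tau)$ is a $\Q$-tight extension of $\sigma_r$. If $\tau$ is $\Q$-bad, then Lemma \ref{le:steer}, applied to $\pi$ and $\tau$, provides a $\Q$-tight extension of $\sigma_r$.

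In this extension, suppose that an item $i$ of a bin $A$ fits into another bin $B$. Observation \ref{ob:tight} gives (E1) and $i>r$. At least one of $A$ and $B$ is a main bin, and $i$ has a positive level in it. By (E1) we get $l_i(A)>0$. So $i$ is not a bottom item and (E2) holds trivially.
\end{proof}

\begin{claim}\label{cl:finish}
If \textsc{Rotate} does not abort, then one can find in $O(n^3)$ time a packing $\pi'$ with at most $m$ bins that is a universal NE or satisfies $\rho(\pi')\le r$.
\end{claim}
\begin{proof}
If $\sigma_r$ is $\M$-good, take $\pi'=BF_\M(\sigma_r)$. All its bottom items lie in the bases, so $\rho(\pi')\le r$. Assume now that $\sigma_r$ is $\M$-bad. Since $\sigma_n$ is $\M$-good, at most $n$ runs of Best Fit find an index $t$ such that $\sigma_{t-1}$ is $\M$-bad and $\sigma_t$ is $\M$-good.

If all main bins have gap less than $s_t$ in $BF_\M(\sigma_t)$, then this packing is an $\M$-tight extension of $\sigma_t$. Otherwise some main bin $C$ has gap at least $s_t$ in it. Starting from $\sigma_{t-1}$, put $t$ into $C$, and put each later item into the bin that it has in $BF_\M(\sigma_t)$. By Lemma \ref{le:rotate}(i), no main bin is heavier in $\sigma_{t-1}$ than in $\sigma_t$, so the result is valid. It is a complete $\M$-extension of the $\M$-bad packing $\sigma_{t-1}$, and Lemma \ref{le:steer} applies. In either case we obtain an $\M$-tight extension $\pi^*$ of $\sigma_u$ for some $u\in\{t-1,t\}$. The last bin has the same contents in $\pi^*$ as in $\sigma_u$.

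Suppose that in $\pi^*$ some item of a base, other than its bottom item, fits into $L$. Move it there. All bottom items of the resulting packing $\pi'$ have index at most $r$, as required.

Suppose that there is no such item. We verify (E1) and (E2) for $\pi'=\pi^*$. Let an item $i$ of a bin $A$ fit into another bin $B$.

If $B$ is a main bin, Observation \ref{ob:tight} gives (E1) and $i>u\ge r$. Then $i$ lies in the tail of a main bin, so it is not a bottom item.

If $B=L$, then $A=B_k$ for some $k$. For $i\le u$, (E1) follows from Lemma \ref{le:rotate}(iii). For $i>u$, we have $l_i(A)\ge\mu_u\ge\lambda_u=s(L)$, which again gives (E1). For (E2), let $i$ be the bottom item of $B_k$. Any other item of the base would be smaller than $i$ and would fit into $L$, which we have excluded. Hence the base is $\{i\}$, and $\lambda_u\le1-s_i=1-a_k$. By Lemma \ref{le:rotate}(ii), the tail of $B_k$ has size at least $\lambda_u$ already in $\sigma_u$. Thus $s(A)-s_i\ge s(L)$ in $\pi^*$.
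\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A packing with one bin is a universal NE by Observation \ref{ob:crit}. Given a packing $\pi$ with at least two bins, run \textsc{Rotate} and apply Claim \ref{cl:abort} or Claim \ref{cl:finish}. In $O(n^3)$ time, and with no additional bin, we obtain a universal NE or a packing $\pi'$ with $\rho(\pi')<\rho(\pi)$. In the latter case discard any empty bin and repeat with $\pi'$. There are at most $n$ rounds.
\end{proof}

Applying Theorem \ref{th:main} to an optimal packing gives the first sentence of the next corollary. The second follows from Proposition \ref{pr:WZ} and the lower bound of \cite{DKT19} (or Theorem \ref{th:lower} below).

\begin{corollary}
Every instance has an optimal packing that is a universal NE, so every LSB rule is stable and has $PoS=1$. Every LSB rule with $\Lambda\in[\frac34,1]$ also has $PoA=\frac43$.
\end{corollary}

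Applying it to the outputs of the algorithms in \cite{KK82} and \cite{H17} gives the following.

\begin{corollary}
A universal NE with $OPT+O(\log^2OPT)$ bins can be computed in polynomial time. One with $OPT+O(\log OPT)$ bins can be computed by a randomized algorithm in expected polynomial time.
\end{corollary}

\section{Best Possible $PoA$ with Arbitrary Payments}\label{se:lower}
With negative payments, a budget-balanced rule can charge an item more than one and so drive it out of a poorly filled bin. The lower bound of \cite{DKT19} does not cover such rules. In this section we show that they do no better, as long as they are fixed before the instance is known.

Here items have names as well as sizes, and infinitely many items of each size are available. An instance is any finite set of items.

\begin{definition}
An \emph{oblivious} rule assigns a real number $c_i(B)$ to every valid finite set $B$ of items and every $i\in B$. In every instance, item $i$ pays $c_i(B)$ whenever its bin is $B$.
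\end{definition}

This is the analogue of the uniform protocols of \cite{CRV10,vH13}. Nothing is assumed about the signs of the shares or about their sum. The proportional rule and equal sharing are oblivious. So are the LSB rules, with ties between equal sizes broken by a fixed order on the names.

\begin{theorem}\label{th:lower}
Every stable oblivious rule has $PoA\ge\frac43$.
\end{theorem}

As in the bound of \cite{DKT19}, we look for a wasteful packing in which no item has room to move. A fixed example no longer suffices, since the rule might break up its bins. We therefore extract the example from the rule itself by counting.

Fix a stable oblivious rule. Call a valid set $B$ \emph{cohesive} if $c_i(B)\le c_i(\{i\})$ for all $i\in B$. Every bin of an NE is cohesive. Conversely, a packing into cohesive bins in which no item fits into another nonempty bin is an NE. We may assume that $PoA<\frac32$. Then there is an integer $K\ge1$ such that, whenever $OPT\ge K$, every NE has fewer than $\frac32OPT$ bins.

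\begin{claim}\label{cl:cohesive}
Any $2K$ items with sizes in $(\frac13,\frac12]$ include a cohesive pair. Any $3K$ items with sizes in $(\frac14,\frac13]$ include a cohesive triple.
\end{claim}
\begin{proof}
Regard the given items as an instance. In both cases $OPT=K$, so there is an NE with fewer than $\frac32K$ bins. One of its bins holds two items in the first case, and three items in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Fix $q\ge1$. Let $P$ be a large integer, put $\delta=\frac1{30P}$, and take items $p_1,\ldots,p_P$, where $p_j$ has size $\frac13+j\delta$. Every $2K$ of them include a cohesive pair. By double counting, the number of cohesive pairs is at least
\[
\binom P{2K}\Big/\binom{P-2}{2K-2}=\binom P2\Big/\binom{2K}2 .
\]
The sum of two indices takes fewer than $2P$ values. So, for $P$ large enough, there are $3q$ cohesive pairs with the same index sum $d$, where $3\le d<2P$. These pairs are disjoint. Write them as
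\[
\{p_{j_h},\,p_{d-j_h}\},\qquad j_1<j_2<\cdots<j_{3q}<d/2 .
\]
Let $\gamma=\frac13-(d-1)\delta$, so that $\frac14<\gamma<\frac13$. Repeated use of Claim \ref{cl:cohesive} gives $q$ disjoint cohesive triples of items of size $\gamma$.

Consider the instance formed by the items of these $3q$ pairs and $q$ triples, and pack each pair and each triple in its own bin. Every item has size at least $\gamma$. A pair leaves a gap of $\frac13-d\delta<\gamma$, and a triple leaves a gap of $1-3\gamma<\gamma$. Hence this packing is an NE with $4q$ bins.

On the other hand, for $1\le h<3q$ the items $p_{j_h}$ and $p_{d-j_{h+1}}$ have total size at most $\frac23+(d-1)\delta=1-\gamma$. They can share a bin with one item of size $\gamma$. The three remaining items fit into two more bins, so $OPT\le3q+1$. Also $OPT\ge3q$, since all $9q$ items are larger than $\frac14$. Letting $q\to\infty$ gives $PoA\ge\frac43$.
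\end{proof}

Obliviousness cannot be weakened to locality in Theorem \ref{th:lower}. A rule that knows the instance can penalize departures from a target solution, a familiar device in protocol design \cite{CRV10,vH13}.

\begin{proposition}
For every rational $\varepsilon>0$ there is a stable, local, budget-balanced and polynomial time computable rule, with shares in $[-\varepsilon,1+\varepsilon]$, that has $PoA=1$.
\end{proposition}
\begin{proof}
Compute a packing with the algorithm of \cite{KK82}, and merge bins until no two of them fit together. Call the resulting bins \emph{targets}. In a bin contained in a target, the items share the cost equally. In any other bin $B$, one item pays $1+\varepsilon$ and each of the others pays $-\varepsilon/(|B|-1)$. The item that pays $1+\varepsilon$ is $i$ if $B\setminus\{i\}$ is a target, and is the bottom item if there is no such $i$. There is at most one such $i$, for otherwise $B$ would be the union of two singleton targets.

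The target packing is an NE, since an item pays at most $1$ in it and at least $1$ after any move. In any NE, each bin is contained in a target, since an item paying $1+\varepsilon$ would leave for an empty bin. If two bins $A,B$ with $|A|\le|B|$ were contained in the same target, an item of $A$ would gain by moving to $B$. So the target packing is the only NE, and it has $OPT+O(\log^2OPT)$ bins.
\end{proof}

\section{Extensions}\label{se:ext}
\subsection{Selfish capacitated scheduling}
In the scheduling game of \cite[Section 5]{WZ22}, identical machines are available during a common time window, which we scale to $[0,1]$. Each job chooses a machine with enough free time so as to finish early, and the social cost is the number of machines used. Under the policy proposed there, a machine runs its jobs from shortest to longest, without interruption, so as to end at time $1$. Job $i$ on machine $B$ thus finishes at time $1-l_i(B)$, and an assignment is an NE exactly when (E1) holds. By Theorem \ref{th:main}, any assignment can be turned in polynomial time into an NE with no additional machine.

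The lower bound of $\frac43$ for this game was stated in \cite{WZ22} for mechanisms under which no job prefers an empty machine. Suppose instead that all machines use the same policy, depending only on the jobs they receive, and that an NE always exists. The completion times then form a stable oblivious rule, so Theorem \ref{th:lower} gives $PoA\ge\frac43$ for every such policy.

\subsection{Strong equilibria}
For $\Lambda=\frac23$ a strong NE always exists \cite[Theorem 4]{WZ22}. No larger threshold has this property, so Theorem \ref{th:main} cannot be strengthened to strong equilibria.

\begin{proposition}
Under every LSB rule with $\Lambda>\frac23$, some instance with five items has no strong NE.
\end{proposition}
\begin{proof}
Choose $0<\varepsilon<\frac1{24}$ with $\frac23+3\varepsilon<\Lambda$, and let
\[
s_1=\tfrac13+3\varepsilon,\qquad s_2=s_3=\tfrac13,\qquad s_4=s_5=\tfrac13-2\varepsilon .
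\]
An item strictly gains when its level rises from a value below $\Lambda$. Item $1$ strictly gains when the load of its bin rises from a value below $\Lambda$. Let $A$ be the bin of item $1$ in some packing. All items are larger than $\frac14$ and $s_1+s_2+s_4>1$, so the following cases are exhaustive.
\begin{enumerate}
\item $A$ is $\{1\}$, $\{1,4\}$ or $\{1,5\}$. Items $1$ and $2$ open a new bin. The load seen by item $1$ rises, and the level of item $2$ rises from zero.
\item $A$ is $\{1,2\}$ or $\{1,3\}$. Items $1,4,5$ open a new bin. The load seen by item $1$ rises from $\frac23+3\varepsilon$ to $1-\varepsilon$. The level of item $4$ rises from at most $\frac13$ to $s_1$, and that of item $5$ from at most $\frac13+s_4$ to $s_1+s_4$.
\item $A=\{1,4,5\}$. If items $2$ and $3$ are in different bins, item $3$ joins item $2$. Otherwise item $4$ joins them, and its level rises from $s_1$ to $\frac23$.
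\end{enumerate}
In each case all the moving items gain.
\end{proof}

\section{Conclusion}\label{se:con}
Under the LSB rules, requiring a packing to be a Nash equilibrium costs no extra bin and only polynomial time, whatever the threshold. For $\Lambda\ge\frac34$ these rules have the least $PoA$ among all stable oblivious rules, including those with negative payments or without budget balance. They do not guarantee a strong equilibrium, however. We leave open whether some budget-balanced oblivious rule has $PoA=\frac43$ and always admits a strong NE.

\end{document}
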